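# A short proof that the sparse principal component of a constant-rank matrix is computable in time $O(N^{D+1})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asteris, Papailiopoulos and Karystinos showed that the $K$-sparse principal component of an $N\times N$ positive semidefinite matrix of constant rank $D$ can be computed in time $O(N^{D+1})$, for every $K$. We give a one-page proof based on a single lemma of linear algebra. It uses no spherical coordinates, hyperplane arrangements or general-position assumption. The algorithm is one loop, which solves $D\times D$ linear systems with right-hand sides in $\{-1,0,1\}^D$ and selects $K$ indices. The same lemma also gives the original explicit bound on the number of candidate supports and a running time of $O(N^D\log N)$.

## 1. Introduction

Let $C=\sigma I_N+VV^{\mathsf T}$, where $\sigma\in\mathbb R$ and $V\in\mathbb R^{N\times D}$ has rank $D\ge 1$. For $1\le K\le N$, a *$K$-sparse principal component* of $C$ is a solution of

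$$
\max\{x^{\mathsf T}Cx:\ \|x\|_2=1,\ \|x\|_0\le K\}. \tag{1}
$$

We use the cost model of [1]. The input is $(V,K)$, and implied constants depend only on $D$. Arithmetic operations, comparisons and $D\times D$ symmetric eigenproblems cost $O(1)$. The $K$ largest of $N$ keys can be selected in time $O(N)$ [4]. If the positive semidefinite matrix $VV^{\mathsf T}$ is given instead of $V$, then $D$ steps of pivoted Cholesky elimination produce a factor in time $O(N^2)$.

**Theorem 1** (Asteris, Papailiopoulos and Karystinos [1]). *Fix $D$. For every $V$ and $K$, problem (1) can be solved exactly in time $O(N^{D+1})$ and memory $O(N)$. The computation consists of $O(N^D)$ independent tasks, followed by taking a maximum. Each task produces and scores one candidate support in time $O(N)$.*

### Previous proofs

The problem reduces to finding the $K$ largest entries of $|Vc|$ as $c$ ranges over $\mathbb R^D$. The work lies in doing this with only $O(N^D)$ candidates, even when many entries are tied.

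- The original proof [1] writes $c$ in spherical coordinates and studies the cells cut out by the $N$ hypersurfaces $|(Vc)_i|$. It visits their vertices and tries every way of resolving the tie among the $D$ hypersurfaces that define a vertex. This gives at most $2^{D-1}\binom{D}{\lfloor D/2\rfloor}\binom ND$ candidates. As written, the tie resolution covers vertices where only $D$ hypersurfaces meet. The paper also gives an $O(N^2\log N)$ algorithm for $D=2$.
- Papailiopoulos, Dimakis and Korokythakis [9] use the same construction. They state the general-position assumption explicitly and enforce it with a separate perturbation lemma.
- Del Pia [6] treats any number of components, using the algorithm of Edelsbrunner, O'Rourke and Seidel [7] for constructing hyperplane arrangements. For one component, his theorem gives $O(N^{D^2+D})$ candidates.
- Soltanalian and Mousavi [10, Theorem 6.2] give a short argument from the arrangement of all pairwise comparisons. It gives $O(N^{2D-2})$ candidates when the rows of $V$ are nonzero and distinct up to sign.
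- Han, Li and Li [8] recover the bound of $O(N^D)$ candidates as an application of a theory of convex maximization over "comonotone" sets, refined by a lifting argument. They present this as a substantially simpler derivation than those of [1, 6]. It is the most recent simplification we know that keeps the exponent $D$, and it applies to many problems not treated here.

### What is new

Our contribution is the algorithm and proof in Section 2. We scale an optimal vector $Vc$ so that the selection threshold is $1$, and then move it until $D$ independent coordinates take known values. The key step is to stop coordinates at the magnitudes $1-\varepsilon$ and $1+\varepsilon$, *before* they reach the threshold. The motion then creates no new tie at the threshold. Ties present from the start are harmless, because every way of breaking them is optimal.

As a result, there are no cells to construct or count, no tied subsets to enumerate, and no separate treatment of degenerate matrices. The input is never perturbed, and $\varepsilon$ appears only in the analysis. Beyond elementary linear algebra, the proof uses only linear-time selection, as does [1].

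The ingredients are classical. Step 1 below is the auxiliary-vector reduction of [1]. Lemma 2 is the textbook argument that a pointed polyhedron has a vertex, in the coordinate-freezing form familiar from Beck and Fiala [3]. A threshold coordinate is already present in the cells of [1]. Shifting equations by $\pm\varepsilon$ is a standard way to sample sign conditions in real algebraic geometry [2].

Section 3 is not needed for Theorem 1. It derives the two remaining quantitative statements of [1] from the same lemma, and extends the rank-two running time to every rank.

## 2. The algorithm and its proof

Let $L=\{Vc:c\in\mathbb R^D\}$. For $J\subseteq\{1,\dots,N\}$, let $V_J$ be the submatrix of $V$ with rows in $J$.

A *basis* is a $D$-set $B$ for which $V_B$ is invertible. A vector $u\in L$ is determined by its coordinates on a basis, since $u=VV_B^{-1}u_B$.

A *top set* of $u\in\mathbb R^N$ is a $K$-set $J$ that maximizes $\sum_{i\in J}u_i^2$. Equivalently, $|u_i|\ge|u_j|$ whenever $i\in J$ and $j\notin J$.

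> **Algorithm.** For every basis $B$, every $s\in\{-1,1\}^D$ and every $r\in\{-1,0,1\}^D$:
>
> 1. Compute $p=VV_B^{-1}s$ and $q=VV_B^{-1}r$.
> 2. Let $J$ consist of $K$ indices with the lexicographically largest triples $(p_i^2,\ p_iq_i,\ q_i^2)$. Break ties arbitrarily.
> 3. Give $J$ the score $\lambda_{\max}(V_J^{\mathsf T}V_J)$.
>
> Take a set $J$ of highest score and a leading eigenvector $y$ of $V_J^{\mathsf T}V_J$. Return the vector $x$ with $x_J=V_Jy/\|V_Jy\|$ and zeros elsewhere.

**Lemma 2.** *Let $T\subset\mathbb R$ be finite and nonempty, and let $w\in L$. There are a vector $u\in L$ and a basis $B$ such that $u_i\in T$ for all $i\in B$, and*

$$
w_i\le t\ \Rightarrow\ u_i\le t,\qquad w_i\ge t\ \Rightarrow\ u_i\ge t
\qquad(1\le i\le N,\ t\in T). \tag{2}
$$

*Proof.* The vector $u=w$ satisfies (2). Among all $u\in L$ that satisfy (2), choose one for which $F=\{i:u_i\in T\}$ is largest.

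Suppose $F$ contains no basis. Then $V_Fc=0$ for some $c\ne0$, so $z=Vc$ is nonzero and vanishes on $F$. Take $\theta\in\mathbb R$ of least absolute value such that $u_i+\theta z_i\in T$ for some $i\notin F$. On the way from $u$ to $u+\theta z$, the coordinates in $F$ stay fixed and no other coordinate crosses a point of $T$. So $u+\theta z$ satisfies (2) and has more coordinates in $T$, a contradiction. ∎

### Proof of Theorem 1

There are at most $6^D\binom ND$ iterations. They are independent, and each takes $O(N)$ time and memory. Only the best set so far needs to be stored. It remains to prove correctness.

**Step 1: it suffices to find a top set of one vector.** The maximum of $x^{\mathsf T}Cx-\sigma$ over unit vectors supported in $J$ is

$$
\lambda_{\max}(V_JV_J^{\mathsf T})=\lambda_{\max}(V_J^{\mathsf T}V_J)=\max_{\|c\|=1}\ \sum_{i\in J}(Vc)_i^2 .
$$

When this value is positive, the formula in the last line of the algorithm attains it. Choose a $K$-set and a unit vector $c$ that jointly maximize the last sum, and put $w=Vc\neq0$. Then *every* top set of $w$ is an optimal support. We show that some iteration selects a top set of $w$.

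**Step 2: move $w$ to a vector that the algorithm examines.** Scale $w$ so that the smallest nonzero number among its $K$ largest magnitudes is $1$. This does not change its top sets. Fix $\varepsilon\in(0,1)$ so small that:

- (i) every $|w_i|$ other than $1$ differs from $1$ by at least $\varepsilon$;
- (ii) in each of the finitely many iterations, the numbers
$$(p_i+\varepsilon q_i)^2=p_i^2+2\varepsilon\,p_iq_i+\varepsilon^2q_i^2$$
are ordered in the same way as the triples $(p_i^2,p_iq_i,q_i^2)$.

Apply Lemma 2 with

$$T=\{\pm(1-\varepsilon),\ \pm1,\ \pm(1+\varepsilon)\}$$

to obtain $u$ and $B$. Then $u_B=s+\varepsilon r$ for some $s\in\{-1,1\}^D$ and $r\in\{-1,0,1\}^D$. In iteration $(B,s,r)$ we therefore have $u=p+\varepsilon q$. By (ii), the set $J$ selected in that iteration is a top set of $u$.

**Step 3: $J$ is a top set of $w$.** Let $H=\{i:|w_i|>1\}$ and $E=\{i:|w_i|=1\}$. By the scaling, $|H|<K$. By (i) and (2),

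$$
|u_i|\ge1+\varepsilon\ \text{ on }H,\qquad |u_i|=1\ \text{ on }E,\qquad |u_i|\le1-\varepsilon\ \text{ elsewhere}.
$$

If $|H\cup E|\ge K$, then $H\subseteq J\subseteq H\cup E$. Otherwise $J\supseteq H\cup E$, and by the scaling $w$ vanishes outside $H\cup E$. In both cases $J$ is a top set of $w$. ∎

## 3. Two complements

Steps 2 and 3 apply to every nonzero $w\in L$. So the algorithm lists a top set of every vector in $L$, using at most $6^D\binom ND$ sets. We now lower the constant to that of [1] and reduce the running time.

**Theorem 3.** *Fix $D$. For every $V$ and $K$:*

*(a) In time $O(N^{D+1})$ one can list at most $2^{D-1}\binom{D}{\lfloor D/2\rfloor}\binom ND$ sets that include a top set of every $w\in L$. In particular, they include an optimal support.*

*(b) Problem (1) can be solved in time $O(N^D\log N)$ and memory $O(N)$.*

In (a) one cannot ask for all top sets, because every $K$-set is one when $(1,\dots,1)\in L$. The case $D=2$ of (b) is the rank-two result of [1].

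The proof combines Lemma 2 with two standard devices: lexicographic thresholds, as in Charnes [5], and a sweep along lines. Write $v_i^{\mathsf T}$ for row $i$ of $V$.

*Proof.* Put $t_i=1+\varepsilon^i$. For a basis $B$ and $s\in\{-1,1\}^B$, let $u=u^{B,s}$ be the vector of $L$ with $u_j=s_jt_j$ for all $j\in B$. Define

$$G=G(B,s)=\{i:|u_i|>t_i\}.$$

Each $u_i$ is a linear combination of the $t_j$, $j\in B$, with coefficients independent of $\varepsilon$. For $i\notin B$, it follows that $u_i\pm t_i$ is a polynomial in $\varepsilon$ with at most $D+2$ terms. This polynomial is nonzero, because it contains the term $\pm\varepsilon^i$. For small $\varepsilon>0$, its sign is that of its lowest-order nonzero coefficient.

Hence, for all small $\varepsilon>0$, we have $|u_i|=t_i$ exactly when $i\in B$. Moreover, $G$ does not depend on $\varepsilon$ and can be computed in time $O(N)$.

**Claim.** *For every nonzero $w\in L$ there are a pair $(B,s)$ and a set $P$ such that*

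$$
G\subseteq P\subseteq G\cup B,\qquad |P|\le K,\qquad \sum_{i\in P}w_i^2=\max_{|J|=K}\sum_{i\in J}w_i^2. \tag{3}
$$

To prove the claim, let $w'_i=w_i/t_i$. For small $\varepsilon$, $|w_i|>|w_j|$ implies $|w'_i|>|w'_j|$. So a top set $I$ of $w'$ is also a top set of $w$. The set $P=\{i\in I:w_i\ne0\}$ then satisfies the last two conditions in (3).

Scale $w'$ so that $\min_{i\in P}|w'_i|=1$. Then $|w'_i|\le1$ outside $P$. Apply Lemma 2 to $w'$, with $T=\{-1,1\}$ and the matrix with rows $v_i^{\mathsf T}/t_i$, which has the same bases as $V$. Multiply coordinate $i$ of the resulting vector by $t_i$. This gives a vector $u=u^{B,s}$ with $|u_i|\ge t_i$ on $P$ and $|u_i|\le t_i$ outside $P$. Equality holds only on $B$, so $G\subseteq P\subseteq G\cup B$. The claim follows.

**(a)** Since $G(B,s)=G(B,-s)$, it suffices to consider at most $2^{D-1}\binom ND$ pairs $(B,s)$. For each pair, list all $K$-sets $J$ with $G\subseteq J\subseteq G\cup B$. If $|G\cup B|<K$, list instead one $K$-set containing $G\cup B$.

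Each pair contributes at most $\binom D{\lfloor D/2\rfloor}$ sets and takes time $O(N)$. For $w\neq 0$, some listed set contains the set $P$ of (3), and is therefore a top set of $w$. For $w=0$, any listed set will do.

**(b)** Apply the claim to the optimal vector $w$ of Step 1. It shows that it suffices to maximize $\lambda_{\max}(V_P^{\mathsf T}V_P)$ over all pairs $(B,s)$ and all sets $P$ with $G\subseteq P\subseteq G\cup B$ and $|P|\le K$. This takes time $O(1)$ per pair once we know

$$|G|\quad\text{and}\quad\sum_{i\in G}v_iv_i^{\mathsf T}. \tag{4}$$

We compute these data in batches. Fix a set $B'$ of $D-1$ independent rows and signs $s'\in\{-1,1\}^{B'}$. The vectors $u\in L$ with $u_j=s'_jt_j$ on $B'$ form a line $a+\theta z$. We can take $z$ independent of $\varepsilon$, and each $a_i$ a fixed linear combination of the $t_j$, $j\in B'$.

The set $B'\cup\{i\}$ is a basis exactly when $z_i\ne0$. So the vectors $u^{B,s}$ for which $(B,s)$ extends $(B',s')$ lie on this line, at the parameter values

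$$\theta=\frac{\pm t_i-a_i}{z_i}\qquad(z_i\ne0).$$

There are at most $2N$ such values. They are distinct, because $|u^{B,s}_k|=t_k$ only for $k\in B$. Each is a polynomial in $\varepsilon$ with $O(1)$ terms, so they can be sorted in time $O(N\log N)$.

Now let $\theta$ increase from $-\infty$. The set $\{k:|a_k+\theta z_k|>t_k\}$ changes only at the sorted values. At each of them, only the corresponding index $i$ enters or leaves, and $G(B,s)$ is the current set with $i$ omitted. After an $O(N)$ initialization, we therefore obtain (4) in time $O(1)$ per value.

There are $O(N^{D-1})$ pairs $(B',s')$, so the total time is $O(N^D\log N)$. Processing one line at a time takes memory $O(N)$. We record the best candidate as $(B,s,P\cap B)$, and at the end rebuild $P$ and the vector $x$ in time $O(N)$. ∎
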